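\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{oss}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\oa}{{\overline{\alpha}}}
\newcommand{\ob}{{\overline{\beta}}}
\newcommand{\rw}{\rightharpoonup}
\newcommand{\bs}{\setminus}

\title{Singular Moser-Trudinger Extremals\\ via a Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iula and Mancini on the boundedness and the extremals of Adimurthi-Druet type functionals with singular weights on closed surfaces. Writing $e^{u^2}$ as a Gaussian integral, we turn a local Onofri-type inequality directly into a bound for concentrating sequences. The proof uses no Euler-Lagrange equation and no blow-up analysis, and it assumes neither a Moser-Trudinger inequality nor the Carleson-Chang estimate.
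\end{abstract}

\section{Introduction}

On a bounded domain $\Omega\subseteq\R^2$, functions in $H^1_0(\Omega)$ may be unbounded, but they are exponentially integrable. By the work of Trudinger \cite{Trud} and Moser \cite{Mos},
\[
\sup_{u\in H^1_0(\Omega),\ \|\nabla u\|_2\le 1}\int_\Omega e^{\beta u^2}dx<+\infty
\quad\Longleftrightarrow\quad \beta\le 4\pi .
\]
At $\beta=4\pi$ a maximizing sequence can fail to be compact only by concentrating at a point (Lions \cite{Lions}). Carleson and Chang \cite{CC} showed that on the unit disk concentration yields at most $\pi(1+e)$, and that the supremum is larger, so that it is attained. Flucher \cite{Flu} extended this to general domains. On closed surfaces the inequality is due to Fontana \cite{Fon} and the existence of extremals to Li \cite{Li}.

Two refinements are relevant here. A weight $|x|^{2\alpha}$ with $-1<\alpha<0$ lowers the critical exponent to $4\pi(1+\alpha)$; see \cite{AS,CR} for domains and \cite{Tro,Chen} for surfaces. In another direction, Adimurthi and Druet \cite{AD} proved that the exponent $4\pi u^2$ may be multiplied by $1+\lambda\|u\|_2^2$ when $\lambda$ is below the first eigenvalue; see also \cite{Yang,LY,Tin}. Iula and Mancini \cite{IM} combined the two refinements in the following setting.

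Let $(\Sigma,g)$ be a smooth, closed, connected surface with distance $d$, and let $p_1,\dots,p_m\in\Sigma$ be distinct points. As in \cite[Section 3]{IM}, we consider a positive weight $h\in C^1(\Sigma\bs\{p_1,\dots,p_m\})$ such that, for some numbers $\alpha_i>-1$,
\begin{equation}\label{hyp}
h/d(\cdot,p_i)^{2\alpha_i}\ \text{ extends to a positive $C^1$ function near } p_i,\qquad i=1,\dots,m.
\end{equation}
Set
\[
\oa:=\min\{0,\alpha_1,\dots,\alpha_m\},\qquad \ob:=4\pi(1+\oa),\qquad d\mu:=h\,dv_g .
\]
The norms $\|\cdot\|_s$ and the $L^2$ product $\langle\cdot,\cdot\rangle$ refer to $dv_g$. Fix $q>1$ and let
\[
X:=\Big\{u\in H^1(\Sigma):\int_\Sigma u\,dv_g=0\Big\},\qquad
\lambda_q:=\inf_{u\in X\bs\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_q^2}>0 .
\]
For $\beta,\lambda\ge0$ we define, on $\mathcal H:=\{u\in X:\|\nabla u\|_2\le1\}$,
\[
E^{\beta,\lambda}(u):=\int_\Sigma e^{\beta u^2(1+\lambda\|u\|_q^2)}d\mu,
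\qquad S(\beta,\lambda):=\sup_{\mathcal H}E^{\beta,\lambda}.
\]

\begin{teo}[{\cite[Theorem 1.2]{IM}}]\label{main}
Under the assumptions above, the following hold.
\begin{itemize}
\item[(i)] $S(\beta,\lambda)<+\infty$ whenever $0\le\beta\le\ob$ and $0\le\lambda<\lambda_q$.
\item[(ii)] In this range the supremum is attained if $\beta<\ob$. It is also attained if $\beta=\ob$ and $\lambda$ is small enough.
\item[(iii)] $S(\beta,\lambda)=+\infty$ if $\beta>\ob$, and also if $\beta=\ob$ and $\lambda>\lambda_q$.
\end{itemize}
\end{teo}

The proof in \cite{IM} follows the blow-up method of \cite{Li,AD}, as do the later variants \cite{Zhu,Zhang}. One takes maximizers for subcritical exponents and rescales their equation. The limit profile is identified by the classification of solutions of singular Liouville equations, and convergence to a $\lambda$-dependent Green function is proved away from the blow-up point. The two regions are then matched using the Carleson-Chang estimate.

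We give a proof of Theorem \ref{main} in which none of these steps occurs. Consider the quadratic expression used by Tintarev \cite{Tin} for $q=2$,
\[
Q_\lambda(w):=\|\nabla w\|_2^2-\lambda\|w\|_q^2 .
\]
We first show that on small open sets $U$ there is an Onofri-type inequality
\begin{equation}\label{O}
\int_U e^{2\ob w}\,d\mu\le C\,e^{\ob Q_\lambda(w)}\qquad\forall\; w\in X,
\end{equation}
with an explicit constant $C$. We then use the identity
\begin{equation}\label{gauss}
e^{\ob u^2}=\sqrt{\ob/\pi}\int_\R e^{\ob(2tu-t^2)}\,dt .
\end{equation}
If $Q_\lambda(u)=1$, inserting \eqref{O} with $w=tu$ in \eqref{gauss} gives the divergent integral $\int_\R C\,dt$. The main observation is that one should take $w=tu+\tau z$, where $z$ is a truncation of $u$ at a level $s$, and optimize in $\tau$. On $\{u>s\}$ this produces Gaussian decay in $t$, and the $t$-integral returns almost exactly the constant $C$. This gives the critical inequality and the concentration bound at the same time.

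A second simplification concerns $\lambda$. Our concentration bound is sharp for $\lambda=0$ and continuous in $\lambda$, which is all that part (ii) requires. We therefore need neither the $\lambda$-dependent Green function nor the finer bound for $\lambda>0$ in \cite[Proposition 4.1]{IM}. One explicit family of test functions, independent of $\lambda$, then serves for both (ii) and (iii).

\medskip

Several ingredients come from earlier work. Carleson and Chang \cite{CC} already controlled concentration through an inequality with linear exponent. Iula and Mancini \cite{IM} derived it from Onofri's inequality \cite{Ono} and combined it with H\"older's and Moser's inequalities. Berman and Berndtsson \cite{BB} pass from linear to superlinear exponents by Laplace transforms, with an arbitrarily small loss in the coefficient; Deng, Wang, Wang and Zhou \cite{DWWZ} reach the critical coefficient through capacities and Moser's lemma. Splitting the energy by truncation is used in \cite{Li,AD,LL}. We obtain \eqref{O} from the duality between the Onofri and logarithmic Hardy-Littlewood-Sobolev inequalities \cite{CL,Beck}; its constant is of the kind found in \cite{DJLW,Oki}. Li and Sun \cite{LS} recently proved the Carleson-Chang theorem on balls by a different, one-dimensional duality. To our knowledge the two-parameter argument of Lemma \ref{key} is new.

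Apart from basic Sobolev space theory, we use only isothermal coordinates, the standard properties of the Green function recalled in Section \ref{sec3}, and two classical rearrangement inequalities.

\medskip

Section \ref{sec2} derives the consequences of \eqref{O}. In Section \ref{sec3} we prove \eqref{O} and settle the subcritical case. Section \ref{sec4} bounds concentrating sequences and proves (i), and Section \ref{sec5} completes the proof with test functions. The Appendix proves the planar inequality on which \eqref{O} rests. Statements of \cite{IM} are numbered as in its first arXiv version.

\section{From Onofri-type to Carleson-Chang type Estimates}\label{sec2}

In this section $\lambda\ge 0$, and $U\subseteq\Sigma$ is any measurable set on which \eqref{O} holds with a constant $C$. Taking $w=tu$ in \eqref{O} and using \eqref{gauss}, we get at once
\begin{equation}\label{sub}
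\int_U e^{\ob u^2}d\mu\le C\sqrt{\ob/\pi}\int_\R e^{-\ob(1-\theta)t^2}dt=\frac{C}{\sqrt{1-\theta}}
\qquad\text{if } u\in X,\ Q_\lambda(u)\le\theta<1 .
\end{equation}
The next lemma reaches the endpoint $\theta=1$.

\begin{lemma}\label{key}
Let $u,z\in X$ satisfy $Q_\lambda(u)\le1$ and $\langle\nabla u,\nabla z\rangle>\lambda\|u\|_q\|z\|_q$. If $z$ is constant on a measurable set $F\subseteq U$, then
\[
\int_F e^{\ob u^2}d\mu\le \frac{C\,\|\nabla z\|_2}{\langle\nabla u,\nabla z\rangle-\lambda\|u\|_q\|z\|_q}.
\]
\end{lemma}

\begin{proof}
Choose a linear functional $\ell$ of norm one on $L^q(\Sigma)$ with $\ell(u)=\|u\|_q$. Let $c$ be the value of $z$ on $F$, and put
\[
a:=\langle\nabla u,\nabla z\rangle-\lambda\|u\|_q\,\ell(z)>0,\qquad b:=\|\nabla z\|_2^2>0 .
\]
For $t,\tau\in\R$ we have $\|tu+\tau z\|_q^2\ge\ell(tu+\tau z)^2\ge t^2\|u\|_q^2+2t\tau\|u\|_q\,\ell(z)$, and therefore
\[
Q_\lambda(tu+\tau z)\le t^2+2t\tau a+\tau^2b .
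\]
Apply \eqref{O} to $w=tu+\tau z$, which equals $tu+\tau c$ on $F$. With the choice $\tau=(c-ta)/b$ we find
\[
\int_F e^{\ob(2tu-t^2)}d\mu\le C\,e^{\ob(\tau^2b-2\tau(c-ta))}=C\,e^{-\ob(c-ta)^2/b}.
\]
Integrating in $t$ and using \eqref{gauss} gives $\int_F e^{\ob u^2}d\mu\le C\sqrt b/a$. The conclusion follows since $\ell(z)\le\|z\|_q$.
\end{proof}

\begin{oss}
The model case is $\lambda=0$, $\|\nabla u\|_2=1$, with $z$ equal to $\min\{u,s\}$ minus its mean. If the set $\{u>s\}$ carries Dirichlet energy $\delta<1$, the lemma gives
\[
\int_{U\cap\{u>s\}}e^{\ob u^2}d\mu\le \frac{C}{\sqrt{1-\delta}},
\]
while $\min\{u,s\}$ has energy $1-\delta$ and is subcritical when $\delta>0$.
\end{oss}

\section{Compact Surfaces: a Local Inequality and the Subcritical Case}\label{sec3}

Let $G(x,y)=G(y,x)$ be the Green function of $\Sigma$, so that $-\Delta_gG(\cdot,y)=\delta_y-1/|\Sigma|$ and $G(\cdot,y)$ has mean zero. It is smooth off the diagonal, and in isothermal coordinates $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth across the diagonal. In particular
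\[
\Gamma:=\sup_{y\in\Sigma}\|G(\cdot,y)\|_q<+\infty .
\]
For $p\in\Sigma$ we define
\[
A(p):=\lim_{x\to p}\Big(G(x,p)+\frac1{2\pi}\log d(x,p)\Big),\qquad
k(p):=\lim_{x\to p}\frac{h(x)}{d(x,p)^{2\oa}}\in[0,+\infty).
\]
Near $p$ we always use isothermal coordinates in which $p=0$ and $g=e^{\varphi}|dx|^2$ with $\varphi(0)=0$. Then, as $x,y\to0$,
\begin{equation}\label{exp}
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+A(p)+O(|x|+|y|),\qquad d\mu=(k(p)+o(1))\,|x|^{2\oa}dx .
\end{equation}
If $k(p)>0$, then by \eqref{hyp} the $o(1)$ is $O(|x|)$.

The function $A$ is continuous. If $\oa=0$ then $k$ is the continuous extension of $h$, and if $\oa<0$ then $k$ is nonzero exactly at the points $p_i$ with $\alpha_i=\oa$. Hence we may define the positive constants
\[
M:=\frac{\pi e}{1+\oa}\max_{p\in\Sigma}k(p)e^{\ob A(p)},\qquad
M_\lambda:=M\exp\Big(\frac{\ob\,\Gamma^2\lambda\lambda_q}{\lambda_q-\lambda}\Big)\quad(0\le\lambda<\lambda_q).
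\]

\begin{prop}\label{local}
Let $0\le\lambda<\lambda_q$ and $C>M_\lambda$. Then every $p\in\Sigma$ has an open neighborhood $U$ on which \eqref{O} holds.
\end{prop}

\begin{proof}
Given $\eta>0$, use \eqref{exp} to choose a coordinate disk $U$ centered at $p$ on which
\begin{equation}\label{upper}
G(x,y)\le\frac1{2\pi}\log\frac1{|x-y|}+A(p)+\eta,\qquad d\mu\le(k(p)+\eta)|x|^{2\oa}dx .
\end{equation}
By density and Fatou's lemma it suffices to treat smooth $w\in X$. Set $Z:=\int_Ue^{2\ob w}d\mu$ and consider the probability measure $d\nu:=Z^{-1}e^{2\ob w}\mathbf 1_U\,d\mu$. In coordinates $d\nu=f\,dx$, with $f\in L^r$ for some $r>1$, and
\[
Zf|x|^{-2\oa}\le(k(p)+\eta)e^{2\ob w}\qquad\text{on } U.
\]
Taking logarithms and integrating against $\nu$, we obtain
\begin{equation}\label{l1}
\log Z\le2\ob\int w\,d\nu-\int f\log\big(f|x|^{-2\oa}\big)dx+\log(k(p)+\eta).
\end{equation}

The potential $\psi:=\int G(\cdot,y)\,d\nu(y)$ belongs to $X$ and satisfies $\langle\nabla\psi,\nabla\xi\rangle=\int\xi\,d\nu$ for all $\xi\in X$. Also $\|\psi\|_q\le\Gamma$, by Minkowski's inequality. Thus
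\[
\lambda\|w\|_q^2\le\lambda\big(\|w-\psi\|_q+\Gamma\big)^2\le\lambda_q\|w-\psi\|_q^2+\Lambda\le\|\nabla(w-\psi)\|_2^2+\Lambda,
\qquad\Lambda:=\frac{\Gamma^2\lambda\lambda_q}{\lambda_q-\lambda},
\]
and consequently
\begin{equation}\label{l2}
2\int w\,d\nu=\|\nabla w\|_2^2-\|\nabla(w-\psi)\|_2^2+\|\nabla\psi\|_2^2\le Q_\lambda(w)+\Lambda+\iint G\,d\nu\,d\nu .
\end{equation}
Since $\ob/2\pi=2(1+\oa)$, the bound \eqref{upper} and Lemma \ref{HLS} in the Appendix give
\begin{equation}\label{l3}
\ob\iint G\,d\nu\,d\nu\le\int f\log\big(f|x|^{-2\oa}\big)dx+\log\frac{\pi e}{1+\oa}+\ob(A(p)+\eta).
\end{equation}
Combining \eqref{l1}, \eqref{l2} and \eqref{l3}, we arrive at
\[
Z\le\frac{\pi e}{1+\oa}\,(k(p)+\eta)\,e^{\ob(A(p)+\eta+\Lambda)}\;e^{\ob Q_\lambda(w)} .
\]
For small $\eta$ the constant on the right is less than $C$.
\end{proof}

The following is a form of Lions' lemma \cite{Lions}.

\begin{lemma}\label{compact}
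If $w_n\rw w$ in $H^1(\Sigma)$ and $\limsup_n\|\nabla(w_n-w)\|_2<1$, then
\[
\int_\Sigma e^{\ob w_n^2}d\mu\longrightarrow\int_\Sigma e^{\ob w^2}d\mu<+\infty .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{local} and a finite covering, \eqref{O} holds with $U=\Sigma$, $\lambda=0$ and some constant, and so does \eqref{sub}. Choose a smooth $\xi$ close to $w$ in $H^1(\Sigma)$, and $r>1$, such that $\limsup_n r\|\nabla(w_n-\xi)\|_2<1$. Let $z_n$ be $w_n-\xi$ minus its mean. The functions $w_n-z_n$ are uniformly bounded, so $w_n^2\le rz_n^2+C'$ with $C'$ independent of $n$. Applying \eqref{sub} to $rz_n$, we see that $e^{\ob w_n^2}$ is bounded in $L^r(\mu)$ for large $n$. Since $w_n\to w$ in $\mu$-measure, Vitali's theorem applies.
\end{proof}

As $E^{\beta,\lambda}(tv)$ is nondecreasing in $t\ge0$, there is always a sequence with
\begin{equation}\label{maxseq}
v_n\in X,\qquad\|\nabla v_n\|_2=1,\qquad v_n\rw v\in\mathcal H,\qquad E^{\beta,\lambda}(v_n)\to S(\beta,\lambda)\in(0,+\infty].
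\end{equation}

\begin{lemma}\label{alt}
Let $0\le\beta\le\ob$ and $0\le\lambda<\lambda_q$, and let $v_n,v$ be as in \eqref{maxseq}. If $\beta<\ob$ or $v\ne0$, then $S(\beta,\lambda)=E^{\beta,\lambda}(v)<+\infty$.
\end{lemma}

\begin{proof}
Put $u_n:=\big((\beta/\ob)(1+\lambda\|v_n\|_q^2)\big)^{1/2}v_n$, and define $u$ from $v$ in the same way. Since $v_n\to v$ in $L^q(\Sigma)$, we have $u_n\rw u$ and
\[
\lim_{n\to\infty}\|\nabla(u_n-u)\|_2^2=\frac\beta\ob\,(1+\lambda\|v\|_q^2)(1-\|\nabla v\|_2^2)\le\frac\beta\ob\,(1-\|\nabla v\|_2^4)<1 .
\]
Lemma \ref{compact} yields $E^{\beta,\lambda}(v_n)\to E^{\beta,\lambda}(v)<+\infty$.
\end{proof}

\section{Concentration at the Critical Exponent}\label{sec4}

Lemma \ref{alt} leaves open only the case $\beta=\ob$, $v=0$.

\begin{prop}\label{conc}
Let $0\le\lambda<\lambda_q$. If $v_n\in X$, $\|\nabla v_n\|_2=1$ and $v_n\rw0$, then
\[
\limsup_{n\to\infty}E^{\ob,\lambda}(v_n)\le\mu(\Sigma)+M_\lambda .
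\]
\end{prop}

\begin{proof}
Set $u_n:=(1+\lambda\|v_n\|_q^2)^{1/2}v_n$. Then $E^{\ob,\lambda}(v_n)=\int_\Sigma e^{\ob u_n^2}d\mu$ and
\[
u_n\rw0,\qquad\|\nabla u_n\|_2\to1,\qquad Q_\lambda(u_n)=1-\lambda^2\|v_n\|_q^4\le1 .
\]
Passing to a subsequence, we may assume that the upper limit is a limit and that $|\nabla u_n|^2dv_g$ converges weakly to a probability measure $\sigma$. Changing signs, we may also assume that $\{u_n>0\}$ carries at least half of the Dirichlet energy of $u_n$. Fix $C>M_\lambda$ and $\delta\in(0,\frac12)$.

Take any point $p$ in the support of $\sigma$, and let $U$ be the neighborhood given by Proposition \ref{local}. Choose a smooth $\chi:\Sigma\to[0,1]$ that vanishes near $p$ and equals $1$ outside $U$. Since $u_n\to0$ in $L^2(\Sigma)$,
\begin{equation}\label{c1}
\chi u_n\rw0,\qquad\|\nabla(\chi u_n)\|_2^2\to\int_\Sigma\chi^2d\sigma<1 .
\end{equation}

The function $s\mapsto\int_{\{u_n>s\}}|\nabla u_n|^2dv_g$ is continuous, because $\nabla u_n=0$ almost everywhere on each level set, and it tends to $0$ as $s\to+\infty$. For large $n$ it therefore takes the value $\delta$ at some $s_n>0$. The truncation $y_n:=\min\{u_n,s_n\}$ satisfies $|y_n|\le|u_n|$, so
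\begin{equation}\label{c2}
y_n\rw0,\qquad\|\nabla y_n\|_2^2=\langle\nabla u_n,\nabla y_n\rangle\to1-\delta .
\end{equation}

At each point outside $F_n:=U\cap\{u_n>s_n\}$ we have $u_n=\chi u_n$ or $u_n=y_n$. Hence
\[
\int_\Sigma\big(e^{\ob u_n^2}-1\big)d\mu\le\int_\Sigma\big(e^{\ob(\chi u_n)^2}-1\big)d\mu+\int_\Sigma\big(e^{\ob y_n^2}-1\big)d\mu+\int_{F_n}e^{\ob u_n^2}d\mu .
\]
The first two terms on the right tend to $0$ by \eqref{c1}, \eqref{c2} and Lemma \ref{compact}. For the third we use Lemma \ref{key} with $z_n$ equal to $y_n$ minus its mean, which is constant on $F_n$. Since $\|u_n\|_q\|z_n\|_q\to0$, \eqref{c2} gives
\[
\limsup_{n\to\infty}\int_{F_n}e^{\ob u_n^2}d\mu\le\frac C{\sqrt{1-\delta}} .
\]
Now let $\delta\to0$ and $C\to M_\lambda$.
\end{proof}

Together, Lemma \ref{alt} and Proposition \ref{conc} prove part (i) of Theorem \ref{main} and the first assertion of part (ii). They also show that, for $0\le\lambda<\lambda_q$,
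\begin{equation}\label{crit}
S(\ob,\lambda)>\mu(\Sigma)+M_\lambda\quad\Longrightarrow\quad S(\ob,\lambda)\text{ is attained.}
\end{equation}

\begin{oss}
The same argument gives the Carleson-Chang bound on the unit disk $D$, in the singular form of \cite[Theorem 1.1]{IM}. Take $X=H^1_0(D)$, $\lambda=0$ and $d\mu=|x|^{2\oa}dx$, and do not subtract means. The Green function is $\frac1{2\pi}\log\frac{|1-x\ov y|}{|x-y|}$, so \eqref{upper} holds with $A=0$ and $k=1$ in coordinates centered at any point of $\ov D$. The resulting bound is $\pi(1+e)/(1+\oa)$.
\end{oss}

\section{Test Functions and the End of the Proof}\label{sec5}

Fix a point $p$ at which $ke^{\ob A}$ is maximal, and write $G_p:=G(\cdot,p)$. The test functions of \cite{Li,IM} glue a Liouville bubble to a Green function. We avoid the gluing by taking a smooth function of $G_p$, in the spirit of Flucher's transplantation \cite{Flu}. For $0<\eps\le1$ let
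\[
w_\eps:=-\frac1\ob\log\big(\eps+e^{-\ob G_p}\big),\qquad W_\eps:=w_\eps-\frac1{|\Sigma|}\int_\Sigma w_\eps\,dv_g,\qquad N_\eps:=\|\nabla W_\eps\|_2^2 .
\]
The function $w_\eps$ is bounded and $\nabla w_\eps=\nabla G_p/(1+\eps e^{\ob G_p})$. This gradient is $O(|x|^{1+2\oa})$ near $p$ for fixed $\eps$, so $W_\eps\in X$. Moreover $w_1\le w_\eps\le G_p$, and $w_\eps\to G_p$ pointwise on $\Sigma\bs\{p\}$ as $\eps\to0$. Since $G_p$ has mean zero, it follows that
\begin{equation}\label{W}
W_\eps\ge w_\eps,\qquad W_\eps\to G_p\quad\text{almost everywhere and in }L^q(\Sigma).
\end{equation}
Let $B_\eps$ be the coordinate disk $\{|x|^{2(1+\oa)}<\sqrt\eps\}$. Its radius is at most $\eps^{1/4}$, and $\mu(B_\eps)=O(\sqrt\eps)$.

\begin{lemma}\label{test}
As $\eps\to0$,
\[
\ob N_\eps=\log\frac1\eps-1+O(\sqrt\eps),\qquad\int_{B_\eps}e^{\ob(2W_\eps-N_\eps)}d\mu\ge M-O(\eps^{1/4}).
\]
\end{lemma}

\begin{proof}
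Let $\Psi(t):=\int_0^t(1+\eps e^{\ob s})^{-2}ds$, so that $|\nabla w_\eps|^2=\nabla G_p\cdot\nabla\Psi(G_p)$. Integrating by parts outside a disk that shrinks to $p$, we get
\[
N_\eps=\Psi(+\infty)-\frac1{|\Sigma|}\int_\Sigma\Psi(G_p)\,dv_g,
\qquad\ob\,\Psi(+\infty)=\log\Big(1+\frac1\eps\Big)-\frac1{1+\eps}.
\]
The inequality $0\le1-(1+y)^{-2}\le2\sqrt y$, valid for $y\ge0$, gives
\[
|\Psi(t)-t|\le\frac{4\sqrt\eps}{\ob}\,\big|e^{\ob t/2}-1\big| .
\]
Now $G_p$ has mean zero, and $e^{\ob G_p/2}=O(|x|^{-1-\oa})$ is integrable near $p$. Hence $\int_\Sigma\Psi(G_p)\,dv_g=O(\sqrt\eps)$, which proves the first claim.

Next put $y:=e^{-\ob A(p)}|x|^{2(1+\oa)}$. By \eqref{exp}, on $B_\eps$ we have
\[
e^{-\ob G_p}=(1+O(\eps^{1/4}))\,y,\qquad d\mu=(1+O(\eps^{1/4}))\,k(p)|x|^{2\oa}dx .
\]
Using $W_\eps\ge w_\eps$ and $e^{-\ob N_\eps}=e\,\eps\,(1+O(\sqrt\eps))$, and taking $y$ as the radial variable, we find
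\[
\int_{B_\eps}e^{\ob(2W_\eps-N_\eps)}d\mu\ge(1-O(\eps^{1/4}))\,\frac{\pi e\,k(p)e^{\ob A(p)}}{1+\oa}\int_0^{e^{-\ob A(p)}\sqrt\eps}\frac{\eps\,dy}{(\eps+y)^2}.
\]
The last integral is $1-O(\sqrt\eps)$, and the fraction in front of it is $M$.
\end{proof}

Each of the remaining estimates combines Lemma \ref{test} with the elementary inequality
\begin{equation}\label{tangent}
V^2/T\ge2V-T\qquad(V\in\R,\ T>0).
\end{equation}

\begin{prop}\label{strict}
We have $S(\ob,0)>\mu(\Sigma)+M$.
\end{prop}

\begin{proof}
Take $u_\eps:=W_\eps/\sqrt{N_\eps}\in\mathcal H$. On $B_\eps$ we use $u_\eps^2\ge2W_\eps-N_\eps$, and elsewhere $e^{\ob u_\eps^2}\ge1+\ob u_\eps^2$. This gives
\[
E^{\ob,0}(u_\eps)\ge\mu(\Sigma)+M-O(\eps^{1/4})+\frac\ob{N_\eps}\int_{\Sigma\bs B_\eps}W_\eps^2\,d\mu .
\]
By \eqref{W} and Fatou's lemma, the lower limit of the last integral is at least $\int_\Sigma G_p^2\,d\mu>0$. Since $N_\eps\,\eps^{1/4}\to0$, the claim follows by taking $\eps$ small.
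\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We have $S(\ob,\lambda)\ge S(\ob,0)>\mu(\Sigma)+M$, and $M_\lambda\to M$ as $\lambda\to0$. Thus \eqref{crit} applies for all small $\lambda$, and (ii) is proved.

Let $\beta>\ob$ and $\lambda\ge0$. With $u_\eps$ as above, \eqref{tangent} with $T=\ob N_\eps/\beta$ gives $\beta u_\eps^2\ge\ob(2W_\eps-\ob N_\eps/\beta)$. By Lemma \ref{test},
\[
E^{\beta,\lambda}(u_\eps)\ge(M-o(1))\,e^{\ob(1-\ob/\beta)N_\eps}\longrightarrow+\infty .
\]

Finally, let $\beta=\ob$ and $\lambda>\lambda_q$. As in \cite{AD,IM}, we add a non-concentrating term to the test function. Fix a smooth $\zeta\in X$ and set $V_\eps:=W_\eps+\zeta$. By \eqref{W} we have $\langle\nabla W_\eps,\nabla\zeta\rangle\to-\langle G_p,\Delta_g\zeta\rangle=\zeta(p)$, so
\[
P_\eps:=\|\nabla V_\eps\|_2^2=N_\eps+2\zeta(p)+\|\nabla\zeta\|_2^2+o(1).
\]
The function $u:=V_\eps/\sqrt{P_\eps}\in\mathcal H$ satisfies $u^2(1+\lambda\|u\|_q^2)=V_\eps^2/T_\eps$, where
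\[
T_\eps:=\frac{P_\eps}{1+\lambda\|V_\eps\|_q^2/P_\eps}=P_\eps-\lambda\|G_p+\zeta\|_q^2+o(1).
\]
By \eqref{tangent}, uniformly on $B_\eps$,
\[
V_\eps^2/T_\eps\ge2W_\eps-N_\eps+\lambda\|G_p+\zeta\|_q^2-\|\nabla\zeta\|_2^2+o(1).
\]
Letting $\eps\to0$ and using Lemma \ref{test}, we conclude that
\[
S(\ob,\lambda)\ge M\exp\Big(\ob\big(\lambda\|G_p+\zeta\|_q^2-\|\nabla\zeta\|_2^2\big)\Big)\qquad\text{for every smooth }\zeta\in X .
\]
Since $\lambda>\lambda_q$, we can choose $\zeta$ with $\lambda\|\zeta\|_q^2>\|\nabla\zeta\|_2^2$. Replacing $\zeta$ by $R\zeta$ and letting $R\to+\infty$ gives $S(\ob,\lambda)=+\infty$.
\end{proof}

\appendix
\section{A Weighted Logarithmic Inequality in the Plane}

For $\alpha=0$ the next lemma is the logarithmic Hardy-Littlewood-Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{Beck}. For $\alpha<0$ it is a dual counterpart of the singular Onofri inequality in the Appendix of \cite{IM}. We prove it directly.

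We use two facts about the symmetric decreasing rearrangement $f^*$ of a function $f\ge0$ (see \cite[Theorems 3.4 and 3.7]{LiebLoss}). If $J\ge0$ is radial, nonincreasing and vanishes at infinity, then
\begin{equation}\label{rearr}
\int Jf\le\int Jf^*,\qquad\iint J(x-y)f(x)f(y)\le\iint J(x-y)f^*(x)f^*(y).
\end{equation}

\begin{lemma}\label{HLS}
Let $-1<\alpha\le0$, and let $f$ be a compactly supported probability density on $\R^2$ that lies in $L^s$ for some $s>1$. Then
\[
2(1+\alpha)\iint\log\frac1{|x-y|}\,f(x)f(y)\,dx\,dy\le\int f\log\big(f|x|^{-2\alpha}\big)dx+\log\frac{\pi e}{1+\alpha}.
\]
\end{lemma}

\begin{proof}
All the integrals are finite. Apply \eqref{rearr} with $J(x)=\log^+(L/|x|)$ and $L$ large. Since $\alpha\le0$ and $\int f\log f$ is invariant under rearrangement, passing to $f^*$ does not decrease the left side and does not increase the right side. So we may assume that $f$ is radial, positive for $|x|<R$ and zero for $|x|>R$.

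Let $m(r):=\int_{|x|<r}f\,dx$, so that $m'=2\pi rf$ and $m$ increases from $0$ to $1$ on $[0,R]$. The mean of $\log|x-y|$ over the circle $|y|=r$ is $\log\max\{|x|,r\}$. Hence the two integrals in the statement are
\begin{align*}
I&:=\iint\log\frac1{|x-y|}\,f(x)f(y)\,dx\,dy=-\int2m\log r\,dm,\\
H&:=\int f\log\big(f|x|^{-2\alpha}\big)dx=\int\log\frac{rm'}{2\pi}\,dm-2(1+\alpha)\int\log r\,dm .
\end{align*}
By H\"older's inequality $m(r)\log r\to0$ as $r\to0$, so integration by parts gives
\[
\int(1-2m)\log r\,dm=-\int_0^Rm(1-m)\,\frac{dr}r=-\int\frac{m(1-m)}{rm'}\,dm .
\]
Setting $\rho:=2(1+\alpha)\,m(1-m)/(rm')$, we therefore have
\[
2(1+\alpha)I-H=\int\Big(\log\rho-\rho-\log\big(m(1-m)\big)\Big)dm+\log\frac\pi{1+\alpha}.
\]
The result follows from $\log\rho-\rho\le-1$ and $\int_0^1\log\big(m(1-m)\big)dm=-2$.
\end{proof}

\end{document}
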